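# The depth of Lambek's problem: completions of categories and large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambek asked in 1966 whether every small category has a complete and cocomplete extension in which each object is both a limit and a colimit of the original objects. Isbell gave a counterexample. We ask whether a bounded number of rounds of limits and colimits suffices. For finite categories, $\omega$ rounds always suffice, and there is a finite category for which no finite number does. For small categories in general, the answer depends on large cardinals. It is positive if there are arbitrarily large strongly compact cardinals. It is negative, for an explicit countable category with eight objects, if there is no measurable cardinal. The existence of locally presentable solutions for all small categories is equivalent to a large cardinal axiom. We also show that finitely many monadic and comonadic steps cannot in general merge the two sides of a nucleus.

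## 1. Introduction

### 1.1 Idea and result

**Definition 1.1.** Let $\mathbb A$ be a small full subcategory of a complete and cocomplete category $\mathbb B$. Let $\mathrm{Lim}^0=\mathrm{Col}^0$ consist of the objects isomorphic to objects of $\mathbb A$. For an ordinal $\alpha>0$, let

- $\mathrm{Lim}^\alpha$ consist of the limits of small diagrams in $\bigcup_{\beta<\alpha}\mathrm{Lim}^\beta$, and
- $\mathrm{Col}^\alpha$ consist of the colimits of small diagrams in $\bigcup_{\beta<\alpha}\mathrm{Col}^\beta$.

We call $\mathbb B$ a *completion of $\mathbb A$ of depth $\alpha$* if $\mathbb B=\mathrm{Lim}^\alpha=\mathrm{Col}^\alpha$.

**Explanation.** Lambek asked for depth 1. Depth 2 already allows retracts of limits and of colimits. A completion of depth $\alpha$ also has every larger depth. The requirement is that one ordinal works for all objects, from both sides.

**Claim.**

1. Every finite category has a completion of depth $\omega$. Some finite category has no completion of finite depth.
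2. If $\kappa$ is strongly compact, every category with fewer than $\kappa$ morphisms has a completion of depth $\kappa$. No smaller ordinal works for all of them.
3. Some countable category has no completion of depth below the first measurable cardinal, and none of any depth if there is no measurable cardinal.
4. Every small category has a locally presentable completion of some depth if and only if, for every $\mu$, there is a $\mu$-strongly compact cardinal.

In the completions that we construct, every object is an equalizer of two maps between products of objects of $\mathbb A$.

**Upshot.** Isbell's counterexample could have been an accident of allowing only one round. The claim shows that the obstruction survives iteration, and that compactness removes it. Lambek's question with bounded iteration is independent of ZFC, assuming that the large cardinals are consistent.

### 1.2 Background

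The problem comes from Lambek's lecture notes [La]. Isbell showed that the group $\mathbb Z_4$ has no extension with finite limits in which every object is a limit and a colimit of copies of the original object [I68, Thm. 3.1]. He also studied extensions generated by unboundedly iterated limits and colimits [I66], and the reflexive completion [I60], which usually lacks most limits [AL]. Trnková studied complete extensions that preserve existing limits [Tr].

Pavlovic and Hughes returned to the problem through their nucleus of an adjunction [PH1]. They proved that, over idempotent complete categories, the induced adjunction between algebras and coalgebras is both monadic and comonadic. In [PH2] they respond to Isbell's example by changing the notion of limit. Here the limits remain ordinary, and we count how often they must be taken.

Long towers of monads, and of regular quotients, are known in particular categories [AT, MS, KN]. Our lower bound has to hold in *every* complete and cocomplete extension of a given category, whichever side that extension favours.

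Several ingredients are borrowed. The link between codensity and measurable cardinals is Isbell's [I60]; see also [ABCPR]. The description of ultrafilters as equivariant maps is due to Lawvere and to Galvin and Horn [GH, Le]. The model for the positive result is Stone duality. The use of strong compactness and reduced powers follows work on radicals of abelian groups [EA, BM]. To our knowledge, the four statements of the Claim are new.

### 1.3 Overview

Sec. 2 develops a way to count rounds. Sec. 3 constructs the completions. Sec. 4 defines the categories that obstruct them, and Sec. 5 proves the lower bound. Sec. 6 derives the Claim and returns to the nucleus. The facts about ultrafilters are in the Appendix.

## 2. Depth: from posets to categories

Categories are locally small and diagrams are small. We write $\Downarrow\!\mathbb A=[\mathbb A^{op},\mathsf{Set}]$ and $\Uparrow\!\mathbb A=[\mathbb A,\mathsf{Set}]^{op}$, with Yoneda embeddings $\nabla$ and $\Delta$.

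### 2.1 Posets need one round

The Dedekind–MacNeille completion of a poset has depth 1. It is the closure of the principal lower sets under intersections.

For a category, the analogous construction closes the representables under limits in $\Downarrow\!\mathbb A$. The result is complete and cocomplete, and equals $\mathrm{Col}^1$. Each of its objects lies in some $\mathrm{Lim}^\alpha$, but $\alpha$ depends on the object. Working in $\Uparrow\!\mathbb A$ exchanges the two sides. The problem is to bound both at once.

### 2.2 Points and copoints

A *point* of $Z$ is a morphism $a\to Z$ with $a\in\mathbb A$, and $a$ is its *sort*. A *copoint* is a morphism $Z\to a$. By induction on $\alpha$, the points of an object of $\mathrm{Col}^\alpha$ are jointly epic. Dually, the copoints of an object of $\mathrm{Lim}^\alpha$ are jointly monic.

A completion of any depth preserves the limits that exist in $\mathbb A$. Indeed, the objects $Z$ for which $\mathbb B(Z,-)$ preserves such a limit include $\mathbb A$ and are closed under colimits. Dually, it preserves the colimits.

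### 2.3 Constant maps count the rounds

Call a morphism $d\to d'$ over an object $s$ *fibrewise constant* if any two points of $d$ with the same image in $s$ have the same image in $d'$.

**Lemma 2.1.** *Let $(d_\beta)_{\beta\le\alpha}$ be a chain in $\mathbb B/s$ whose transition maps $c_{\beta\gamma}\colon d_\beta\to d_\gamma$ are fibrewise constant for $\beta<\gamma$. Let $g\colon Y\to s$ be such that $g\circ p$ lifts to $d_0$ for every point $p$ of $Y$. If $Y\in\mathrm{Col}^\alpha$, then $g$ lifts to $d_\alpha$.*

*Proof.* We prove by induction on $\beta\le\alpha$ that every such $g$ with $Y\in\mathrm{Col}^\beta$ lifts to $d_\beta$. For $\beta=0$, the object $Y$ has an invertible point.

Otherwise $Y=\operatorname{colim}Y_i$, with $Y_i\in\mathrm{Col}^{\beta_i}$ and $\beta_i<\beta$. By induction, the restriction of $g$ to $Y_i$ has a lift $h_i\colon Y_i\to d_{\beta_i}$. Let $k\colon Y_i\to Y_j$ be an arrow of the diagram and put $\gamma=\max(\beta_i,\beta_j)<\beta$. The maps $c_{\beta_i\gamma}h_i$ and $c_{\beta_j\gamma}h_jk$ have the same composite to $s$. Their composites with $c_{\gamma\beta}$ therefore agree on points, and hence are equal. So the maps $c_{\beta_i\beta}h_i$ form a cocone, which induces the lift. ∎

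## 3. Compactness bounds the depth

A cardinal $\kappa\ge\mu$ is *$\mu$-strongly compact* if every $\kappa$-complete proper filter extends to a $\mu$-complete ultrafilter. Every larger cardinal then has the same property. The cardinal $\omega$ is $\omega$-strongly compact. An uncountable regular $\kappa$ is *strongly compact* if it is $\kappa$-strongly compact, and it is then inaccessible.

**Theorem 3.1.** *Let $\mu\le\kappa\le\lambda$ be infinite regular cardinals, with $\kappa$ $\mu$-strongly compact. Suppose that every product of fewer than $\kappa$ sets of size less than $\mu$ has size less than $\lambda$. Then every category with fewer than $\mu$ morphisms has a locally $\lambda$-presentable completion $\mathbb B$ with*
$$\mathbb B=\mathrm{Lim}^2=\mathrm{Col}^\lambda .$$
*Every object of $\mathbb B$ is an equalizer of two maps between products of objects of $\mathbb A$.*

One can always take $\lambda=(2^\kappa)^+$. If $\kappa$ is $\omega$ or strongly compact, one can take $\mu=\kappa=\lambda$.

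We prove the dual statement. Applying it to $\mathbb A^{op}$ and passing to opposite categories gives the theorem.

### 3.1 Presheaves with ultrafilter limits

The $\mu$-complete ultrafilters form a submonad $\mathsf U$ of the ultrafilter monad on $\mathsf{Set}$ [Bö, ABCPR]. In a $\mathsf U$-algebra, every family has a limit along every $\mu$-complete ultrafilter on its index set. Homomorphisms preserve these limits. A family that is constant almost everywhere has that constant as its limit. In a set of size less than $\mu$, every family is constant almost everywhere, so the set is its own free algebra.

As for any monad on $\mathsf{Set}$, the algebras form a complete and cocomplete category. Limits and images are computed on underlying sets, and surjections are the coequalizers of their kernel pairs [Bo, Thm. 4.3.5]. The same holds componentwise in
$$\mathbb K=[\mathbb A^{op},\mathsf{Set}^{\mathsf U}].$$
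The representables belong to $\mathbb K$. Their values are free algebras on themselves, so $\mathbb K(\nabla a,X)\cong X(a)$. Thus $\mathbb A$ embeds fully in $\mathbb K$, and every $X$ is covered by a coproduct of representables. Covering the kernel pair in the same way presents $X$ as a coequalizer of two maps between coproducts of representables.

### 3.2 The completion

*Proof of Theorem 3.1, in dual form.* Let $\mathbb B$ be the closure of the representables under limits in $\mathbb K$. By induction, every object of $\mathbb B$ embeds in a product of representables. The monomorphisms of $\mathbb B$ are componentwise injective, so $\mathbb B$ is well-powered. By the special adjoint functor theorem, $\mathbb B$ is reflective in $\mathbb K$, and hence cocomplete.

The reflection preserves colimits and fixes $\mathbb B$. So every object of $\mathbb B$ is a coequalizer, in $\mathbb B$, of two maps between coproducts of representables. In particular $\mathbb B=\mathrm{Col}^2$.

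The representables are a strong generator of $\mathbb B^{op}$. They cogenerate $\mathbb B$, and a map inverted by all $\mathbb B(-,\nabla a)$ is inverted by $\mathbb B(-,Z)$ for every $Z$ in their limit closure, so it is invertible. By Lemma 3.2 below, they are $\lambda$-presentable in $\mathbb B^{op}$.

A cocomplete category with a strong generator of $\lambda$-presentable objects is locally $\lambda$-presentable. Each of its objects is a $\lambda$-filtered colimit of objects from the closure of the generator under $\lambda$-small colimits [AR, Thms. 1.11, 1.20 and their proofs]. Apply this to $\mathbb B^{op}$. Since $\lambda$ is regular, $\bigcup_{\beta<\lambda}\mathrm{Lim}^\beta$ is closed under $\lambda$-small limits in $\mathbb B$. Hence $\mathbb B=\mathrm{Lim}^\lambda$. ∎

**Lemma 3.2.** *Let $Y=\lim_{i\in D}Y_i$ be the limit of an inverse system in $\mathbb B$ over a $\lambda$-directed poset. Then the canonical map $\operatorname{colim}_i\mathbb B(Y_i,\nabla a)\to\mathbb B(Y,\nabla a)$ is bijective.*

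*Proof.* Write $y|_i$ for the image of an element in $Y_i$. The sets $\{j:j\ge i\}$ generate a $\kappa$-complete filter on $D$. Fix a $\mu$-complete ultrafilter extending it.

Suppose that elements $y_j\in Y_j(b_j)$ are given for all $j$ above some index. Almost all $b_j$ equal one object $b$. The limits $\lim_j(y_j|_i)$ are compatible, so they define an element $y\in Y(b)$, the *glued* element. For every $f\colon Y_i\to\nabla c$ we have $f(y|_i)=f(y_j|_i)$ for almost all $j$.

*Injectivity.* Let $h,h'\colon Y_i\to\nabla a$ remain different on every $Y_j$ with $j\ge i$. Choose witnesses $y_j$. The glued element shows that $h$ and $h'$ differ on $Y$.

*Surjectivity.* Let $h\colon Y\to\nabla a$. Let $J$ be the set of maps from $Y$ to representables that factor through some $Y_i$. These maps are jointly injective. We claim that some $F\subseteq J$ with $|F|<\kappa$ determines $h$, in the sense that elements identified by all $f\in F$ are identified by $h$.

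If not, choose for each $F$ a counterexample $y_F,y'_F\in Y(b_F)$. The sets $\{F:F\supseteq F_0\}$, with $|F_0|<\kappa$, generate a $\kappa$-complete filter. Extend it to a $\mu$-complete ultrafilter. Then $b_F$ is almost constant, and the two families have limits $y$ and $y'$. Every $f\in J$ identifies these limits, so $y=y'$. But $h(y)=h(y_F)\ne h(y'_F)=h(y')$ for almost all $F$. This contradiction proves the claim.

The members of $F$ factor through a single $Y_i$. They give a map $Y_i\to P$, where $P$ is a product of fewer than $\kappa$ representables. Thus $P$ has fewer than $\lambda$ elements. Let $Z\subseteq P$ be the image of $Y$. By the claim, $h$ factors through $Z$ in $\mathbb K$.

An element of $P$ that is in the image of every $Y_j$, $j\ge i$, lies in $Z$, by gluing its preimages. So each element outside $Z$ is missed by some $Y_j$, and by $\lambda$-directedness one $Y_j$ misses them all. Then $h$ factors through $Y_j\to Z\to\nabla a$. ∎

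## 4. A matrix that resists completion

Fix a set $I$ with four distinguished elements $0,\mathsf E,\mathsf L,\mathsf R$. Let $M$ be the monoid consisting of the identity of $I$ and all maps $I\to I$ that are constant outside a finite set.

### 4.1 Four sorts

Let $\mathbb S$ be the category with objects $m,n,v,e$ whose presheaves are the diagrams
$$X_e\ \underset{\partial_1}{\overset{\partial_0}{\rightrightarrows}}\ X_v\xrightarrow{\ \nu\ }X_n\xrightarrow{\ \rho\ }X_m$$
equipped with a left action of $M$ on $X_m$ and an involution $\sigma$ of $X_v$ satisfying $\nu\sigma=\nu$. That is, $\mathbb S$ is presented by these generators, with no further relations. We call the elements of sorts $n,v,e$ *names*, *vertices* and *edges*.

### 4.2 The entries

Put
$$H=(I\setminus\{\mathsf E\})\sqcup\{x,\bar x,y,\bar y\}.$$
Let $k\mapsto|k|$ be the map $H\to I$ that sends the four new elements to $\mathsf E$ and fixes the others. For $k\in I$, put $|k|=k$.

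We define a matrix $\Phi\colon\mathbb S^{op}\times\mathbb S^{op}\to\mathsf{Set}$. On the first three sorts its entries are:

| $\Phi$ | $m$ | $n$ | $v$ |
|---|---|---|---|
| $m$ | $1$ | $I$ | $I$ |
| $n$ | $I$ | $I$ | $I$ |
| $v$ | $I$ | $I$ | $H$ |

In either variable, $\rho$ and $\nu$ act as the identity of $I$, the unique map to $1$, or the map $|{-}|\colon H\to I$, as appropriate. The monoid $M$ acts on $I$ by evaluation. The involution $\sigma$ acts trivially except on $H$. There it swaps $x$ with $\bar x$ in the first variable, and $y$ with $\bar y$ in the second. Note that

$$\text{no }k\in H\text{ with }|k|=\mathsf E\text{ is fixed by both involutions.}\tag{1}$$

The entries involving $e$ consist of pairs, and $\partial_0,\partial_1$ are the projections.

- $\Phi(e,m)=\Phi(m,e)=I^2$.
- For $r\in\{n,v\}$, the set $\Phi(e,r)$ consists of the $(k_0,k_1)\in\Phi(v,r)^2$ such that
$$|k_0|=\mathsf E\ \Rightarrow\ k_1=\mathsf L,\qquad\text{and}\qquad k_1\notin\{\bar x,y,\bar y\}.\tag{2}$$
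- For $r\in\{n,v\}$, the set $\Phi(r,e)$ consists of the $(k_0,k_1)\in\Phi(r,v)^2$ such that
$$|k_0|=\mathsf E\ \Rightarrow\ k_1=\mathsf R,\qquad\text{and}\qquad k_1\notin\{x,\bar x,\bar y\}.\tag{3}$$
- $\Phi(e,e)$ consists of the $2\times2$ arrays over $H$ with columns in $\Phi(e,v)$ and rows in $\Phi(v,e)$.

The other variable acts entrywise. Condition (2) is preserved by $\nu$ and by swapping $y$ with $\bar y$. Condition (3) is preserved by $\nu$ and by swapping $x$ with $\bar x$. So $\Phi$ is a functor.

### 4.3 The category

**Definition 4.1.** The category $\mathbb A_I$ consists of a copy of $\mathbb S$, whose objects $r$ are the *rows*, and a copy of $\mathbb S^{op}$, whose objects $r'$ are the *columns*. We set $\mathbb A_I(r_1,r_2')=\Phi(r_1,r_2)$. There are no morphisms from columns to rows, and composition is given by the actions on $\Phi$.

This category has eight objects. It is finite if $I$ is finite, and has $|I|$ morphisms otherwise. It is isomorphic to its opposite: transpose $\Phi$, exchange $\mathsf L\leftrightarrow\mathsf R$, $x\leftrightarrow y$ and $\bar x\leftrightarrow\bar y$, and conjugate $M$ accordingly.

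## 5. Below a measurable cardinal, no depth suffices

### 5.1 The Depth Theorem

**Theorem 5.1.** *Suppose that either*

- *$\alpha$ is finite, or*
- *$I$ is infinite and there is no measurable cardinal $\kappa$ with $|I|<\kappa\le\alpha$.*

*Then every complete and cocomplete category $\mathbb B$ containing $\mathbb A_I$ as a full subcategory has an object outside $\mathrm{Lim}^\alpha\cap\mathrm{Col}^\alpha$.*

The object will be the image of a morphism $t\to s$ built from a binary tree. At each node, the image must omit a point of $s$ or a copoint of $t$. Following these omissions gives a branch. Many turns in one direction force a large colimit depth, and many turns in the other force a large limit depth.

### 5.2 A tree spans a morphism

For presheaves $X$ and $N$ on $\mathbb S$, let $\sup X$ be the colimit of rows weighted by $X$, and $\inf N$ the limit of columns weighted by $N$. These are ordinary colimits and limits over categories of elements, characterized by
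$$\mathbb B(\sup X,Z)\cong\mathrm{Nat}(X,\mathbb B(-,Z)),\qquad \mathbb B(Z,\inf N)\cong\mathrm{Nat}(N,\mathbb B(Z,(-)')).$$
So a point of $\inf N$ of row sort $r$ is a natural map $N\to\Phi(r,-)$. We call its values its *coordinates*. This description is the same in every $\mathbb B$.

Put $\theta=2\alpha+1$ if $\alpha$ is finite, and $\theta=|\alpha|^+$ otherwise. Let $W$ be the set of sequences of the letters $\mathsf L,\mathsf R$ of length less than $\theta$. Write $u<_{\mathsf L}w$ if $w$ begins with $u\mathsf L$, and $u<_{\mathsf R}w$ if $w$ begins with $u\mathsf R$. Define
$$\langle w,u\rangle=\begin{cases}\mathsf E&\text{if }w=u,\\ \mathsf L&\text{if }u<_{\mathsf L}w,\\ \mathsf R&\text{if }w<_{\mathsf R}u,\\ 0&\text{otherwise.}\end{cases}$$

Let $X$ and $N$ be presheaves with no vertices or edges, with
$$X_n=N_n=W,\qquad X_m=N_m=I^W,$$
and with $M$ acting by composition. In $X$ put $\rho(w)=\langle w,-\rangle$, and in $N$ put $\rho(u)=\langle -,u\rangle$. Set
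$$t=\sup X,\qquad s=\inf N.$$

**Lemma 5.2.** *The points of $s$ are as follows.*

1. *The points of sort $m$ are the functions $W\to I$.*
2. *The points of sort $n$, and those of sort $v$, correspond to the elements $w\in W$. The coordinate of $w$ at the name $u$ is $\langle w,u\rangle$. The point $p_w$ of sort $v$ is fixed by $\sigma$.*
3. *The points of sort $e$ are the pairs $(p_u,p_w)$ with $u<_{\mathsf L}w$.*
4. *There are no points of column sort.*

*Proof.* (1) Since $\Phi(m,m)=1$, the coordinates at the names are arbitrary.

(2) Such a point is an $M$-equivariant map $\varphi\colon I^W\to I$, and its coordinate at the name $u$ is $\varphi(\langle-,u\rangle)$. By Lemma A.1, it suffices to show that the ultrafilter attached to $\varphi$ is principal. This is clear if $\alpha$ is finite. Otherwise the ultrafilter is $|I|^+$-complete. A measurable cardinal above $|I|$ exceeds $\alpha$, and therefore exceeds $2^\theta\ge|W|$. So the ultrafilter is principal by Fact A.2.

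(3) Such a point is a pair $(p_u,p_w)$ satisfying (2) of Sec. 4.2 at every name. The condition is vacuous except at the name $u$, where it says that $\langle w,u\rangle=\mathsf L$.

(4) A point of sort $r'$ is a natural map $N\to\mathbb S(-,r)$. Let $o$ be the root of $W$. The function $\rho(o)=\langle-,o\rangle$ takes its values in $\{0,\mathsf E,\mathsf L\}$, so it is fixed by a non-identity element of $M$. In a representable presheaf, $\rho$ of a name generates a free $M$-set. So no such map exists. ∎

Thus $X$ is the part of the presheaf of points of $s$ in the sorts $m$ and $n$. Its inclusion defines a morphism
$$j\colon t\to s.$$
Write $\iota_w\colon n\to t$ for the point given by $w\in X_n$. Then $j\iota_w=p_w\nu$.

The construction is self-dual. Pass to $\mathbb B^{op}$, use the self-duality of $\mathbb A_I$, and exchange the letters in $W$. This exchanges $t$ with $s$ and $<_{\mathsf L}$ with $<_{\mathsf R}$, and preserves $j$.

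In particular, the copoints of $t$ of sort $v'$ are maps $q_u$, for $u\in W$. They satisfy $\sigma'q_u=q_u$ and $q_u\iota_w=\langle w,u\rangle$. The map $q_u$ is the unique copoint for which $\nu'q_u$ is the composite of $j$ with the projection $s\to n'$ at the name $u$.

### 5.3 The branch

For a factorization $t\xrightarrow{f}Y\xrightarrow{g}s$ of $j$, put
$$U=\{w:p_w\text{ factors through }g\},\qquad V=\{w:q_w\text{ factors through }f\}.$$

**Lemma 5.3.** *Some factorization of $j$ has $U\cap V=\emptyset$.*

**Lemma 5.4.** *Fix a factorization of $j$ and nodes $(u_\gamma)_{\gamma\le\alpha}$.*

- *(a) Suppose that $u_\gamma<_{\mathsf R}u_\delta$ for $\gamma<\delta$, and that no $u_\gamma$ has a $<_{\mathsf L}$-predecessor in $U$. If $Y\in\mathrm{Col}^\alpha$, then $u_\alpha\in V$.*
- *(b) Suppose that $u_\gamma<_{\mathsf L}u_\delta$ for $\gamma<\delta$, and that no $u_\gamma$ has a $<_{\mathsf R}$-predecessor in $V$. If $Y\in\mathrm{Lim}^\alpha$, then $u_\alpha\in U$.*

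*Proof of Theorem 5.1.* Take the factorization from Lemma 5.3. Define a branch of $W$ by turning right at the nodes in $U$, turning left at the other nodes, and taking unions at limit stages.

The $<_{\mathsf L}$-predecessors of a node on this branch lie outside $U$. Its $<_{\mathsf R}$-predecessors lie in $U$, and hence outside $V$. The branch has $\theta$ nodes, so it contains an increasing sequence $(u_\gamma)_{\gamma\le\alpha}$ lying entirely inside $U$ or entirely outside $U$.

In the first case the sequence is a $<_{\mathsf R}$-chain and $u_\alpha\notin V$. Lemma 5.4(a) gives $Y\notin\mathrm{Col}^\alpha$. In the second case it is a $<_{\mathsf L}$-chain and $u_\alpha\notin U$. Lemma 5.4(b) gives $Y\notin\mathrm{Lim}^\alpha$. ∎

### 5.4 Proofs of the two lemmas

*Proof of Lemma 5.3.* For each $w$, choose, if there is one, a subobject of $s$ through which $j$ factors and $p_w$ does not. Let $g\colon Y\to s$ be the intersection of the chosen subobjects, and write $j=gf$. For $w\in U$, the point $p_w$ then factors through every subobject of $s$ through which $j$ factors.

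Suppose that $w\in U\cap V$, with $gp=p_w$ and $qf=q_w$. Since $g$ is monic, $p\sigma=p$ and $p\nu=f\iota_w$. Since $\sigma'qf=qf$, the map $f$ factors through the equalizer of $q$ and $\sigma'q$. By the choice of $Y$, so does $p$.

Hence $k=qp\in\mathbb A_I(v,v')=H$ is fixed by both involutions. But
$$|k|=qp\nu=qf\iota_w=q_w\iota_w=\mathsf E,$$
which contradicts (1). ∎

*Proof of Lemma 5.4.* Part (b) is dual to (a). For (a), we construct a chain to which Lemma 2.1 applies.

For $\beta\le\alpha$, let $N^\beta$ be obtained from $N$ by freely adjoining

- a vertex $z_\gamma$ with name $u_\gamma$, for each $\beta\le\gamma\le\alpha$, and
- an edge from $z_\gamma$ to $z_\delta$, for each $\beta\le\gamma<\delta\le\alpha$.

Put $d_\beta=\inf N^\beta$. The inclusions $N^0\supseteq N^1\supseteq\cdots\supseteq N$ make $(d_\beta)$ a chain over $s$.

By Lemma 5.2(4), only points of row sorts occur. A lift to $d_\beta$ of a point of $s$ of sort $r$ is a family $k_\gamma\in\Phi(r,v)$, for $\beta\le\gamma\le\alpha$, subject to two conditions. Each $k_\gamma$ must restrict along $\nu$ to the coordinate at the name $u_\gamma$. Each pair $(k_\gamma,k_\delta)$ with $\gamma<\delta$ must lie in $\Phi(r,e)$. We go through the four sorts.

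**Sort $m$.** The $k_\gamma$ are determined, and $\Phi(m,e)=I^2$ imposes no condition. There is a unique lift.

**Sort $n$.** For the point $w$ we must take $k_\gamma=\langle w,u_\gamma\rangle$. If this is $\mathsf E$, then $w=u_\gamma$, and $k_\delta=\langle u_\gamma,u_\delta\rangle=\mathsf R$ for $\delta>\gamma$. So (3) holds, and there is a unique lift.

**Sort $v$.** For the point $p_w$ we must take $k_\gamma=\langle w,u_\gamma\rangle$ whenever $w\ne u_\gamma$. If $w=u_\gamma$, the choice $k_\gamma=y$ satisfies (3), by the same calculation. Call this the *standard* lift. If $\gamma>\beta$, the edge from $z_\beta$ to $z_\gamma$ forces this choice. So lifts exist, and any two agree at every $z_\gamma$ with $\gamma>\beta$.

**Sort $e$.** A lift is determined by its two ends, which have sort $v$. So again any two lifts agree at every $z_\gamma$ with $\gamma>\beta$.

For existence, let the point $(p_u,p_w)$ come from a point of $Y$. Then $u\in U$ and $u<_{\mathsf L}w$. By hypothesis, $w$ is none of the $u_\gamma$. Take the standard lifts $(k^u_\gamma)$ and $(k^w_\gamma)$. Each $k^w_\gamma$ lies in $I$. If $|k^u_\gamma|=\mathsf E$, then $u=u_\gamma$ and $k^w_\gamma=\langle w,u\rangle=\mathsf L$. So each pair $(k^u_\gamma,k^w_\gamma)$ satisfies (2). The resulting $2\times2$ arrays have columns in $\Phi(e,v)$ and rows in $\Phi(v,e)$, so these pairs form a lift.

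We have shown that the transition maps are fibrewise constant, and that every point of $s$ coming from $Y$ lifts to $d_0$. By Lemma 2.1, $g$ lifts to $d_\alpha$. Composing the lift with the projection at $z_\alpha$ gives $q\colon Y\to v'$. The map $\nu'qf$ is the composite of $j$ with the projection at the name $u_\alpha$. Hence $qf=q_{u_\alpha}$, and $u_\alpha\in V$. ∎

## 6. Consequences of the two theorems

### 6.1 The bounds are sharp

**Corollary 6.1.** *Let $\kappa$ be $\omega$ or a strongly compact cardinal. Then $\kappa$ is the least ordinal $\alpha$ such that every category with fewer than $\kappa$ morphisms has a completion of depth $\alpha$. For $|I|=4$, the finite category $\mathbb A_I$ has least depth exactly $\omega$.*

*Proof.* Theorem 3.1 gives depth $\kappa$. For finite $\alpha$, apply Theorem 5.1 with $|I|=4$. For infinite $\alpha<\kappa$, apply it with $|I|=|\alpha|$. ∎

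The last step needs no large cardinals. So in ZFC no single ordinal serves as a depth for all small categories.

### 6.2 The general problem is independent

**Corollary 6.2.** *The statement that every small category has a completion of some depth follows from the existence of a proper class of strongly compact cardinals. It implies the existence of a proper class of measurable cardinals.*

*For countably infinite $I$, the countable category $\mathbb A_I$ has a completion of some depth if there is a strongly compact cardinal. It has none of depth below the first measurable cardinal, and none of any depth if there is no measurable cardinal.*

*Proof.* The positive statements follow from Theorem 3.1. If $I$ is infinite, Theorem 5.1 excludes every depth below the first measurable cardinal above $|I|$, and every depth if there is no such cardinal. ∎

There are no measurable cardinals in the constructible universe [Ka], so the statement fails there. Magidor showed that the first measurable cardinal can be strongly compact, relative to the consistency of a strongly compact cardinal [Ma]. In his model, the least depth of the countable category $\mathbb A_I$ is exactly the first measurable cardinal.

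### 6.3 Presentable completions need compactness

**Theorem 6.3.** *For infinite $I$, the following are equivalent.*

1. *Every category with at most $|I|$ morphisms has a locally presentable completion of some depth.*
2. *$\mathbb A_I$ has a locally presentable completion of some depth.*
3. *There is an $|I|^+$-strongly compact cardinal.*

*Proof.* Theorem 3.1 gives (3)⇒(1), and (1)⇒(2) is clear. Assume (2), with completion $\mathbb B$. Choose a regular $\kappa>|I|$ such that the row $m$ is $\kappa$-presentable in $\mathbb B$. Let $\mathcal F$ be a $\kappa$-complete proper filter on a set $J$.

For $S\in\mathcal F$, consider the presheaf with $I^S$ in sort $m$ and nothing in the other sorts, and let $t_S$ be its $\sup$. Maps $t_S\to Z$ are the $M$-equivariant maps $I^S\to\mathbb B(m,Z)$. Restriction of functions makes the $t_S$ a $\kappa$-directed diagram. Let $t_\infty$ be its colimit.

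The constant functions $0$ and $\mathsf E$ give two points $m\to t_S$. They are distinct, because evaluation at any element of $S$ is a copoint $t_S\to n'$ that separates them. By presentability they remain distinct in $t_\infty$. By Sec. 2.2, some copoint $t_\infty\to a$ separates them.

So $\mathbb A_I(m,a)$ has at least two elements. As an $M$-set it is $I$, or $I^2$, or a sum of copies of $M$. In each case it has an equivariant map to $I$. Composing, we get equivariant maps $\varphi_S\colon I^S\to I$ that are compatible with restriction.

By Lemma A.1, $\varphi_J$ defines an $|I|^+$-complete ultrafilter on $J$. For $S\in\mathcal F$, the functions $\chi_S$ and $\chi_J$ agree on $S$, so $\varphi_J(\chi_S)=\varphi_J(\chi_J)=\mathsf E$. The ultrafilter therefore extends $\mathcal F$. ∎

Letting $I$ vary completes the proof of the Claim.

### 6.4 The two sides of a nucleus cannot be merged

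A Galois connection factors through its concept lattice, as a monadic adjunction followed by a comonadic one. The nucleus of [PH1] replaces this lattice by two categories, one monadic over the domain and one comonadic over the codomain. One might hope to merge them by taking a few more steps.

Recall that the Isbell adjunction has as its left adjoint the cocontinuous extension $\Downarrow\!\mathbb A\to\,\Uparrow\!\mathbb A$ of $\Delta$. Its unit is invertible at the representables.

**Corollary 6.4.** *For $|I|=4$, the Isbell adjunction of the finite category $\mathbb A_I$ does not factor as finitely many monadic adjunctions followed by finitely many comonadic ones.*

*Proof.* Write $\mathbb A=\mathbb A_I$, and suppose that the left adjoint factors as
$$\Downarrow\!\mathbb A\xrightarrow{F^*}\mathbb B\xrightarrow{G^*}\Uparrow\!\mathbb A .$$
Here the right adjoint $F_*$ is a composite of $k$ monadic functors, and $G^*$ is a composite of $l$ comonadic functors. Then $\mathbb B$ is complete and cocomplete, and $F_*$ and $G^*$ are faithful and conservative.

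Put $J=F^*\nabla$. The unit $\eta\colon Ja\to G_*G^*Ja$ is monic, since $G^*$ is faithful. The composite
$$\nabla a\longrightarrow F_*Ja\xrightarrow{F_*\eta}F_*G_*G^*Ja$$
is the invertible Isbell unit. So $F_*\eta$ is both monic and split epic, and both arrows are invertible. It follows that $J$ is full and faithful, and that $Ja\cong G_*\Delta a$.

Every presheaf is a colimit of representables, and every algebra is a coequalizer of free algebras. Hence $\mathbb B=\mathrm{Col}^{k+1}$. Dually, $\mathbb B=\mathrm{Lim}^{l+1}$. This contradicts Theorem 5.1. ∎

## 7. Closing

**Summary.** Every finite category has a Dedekind–MacNeille completion if $\omega$ rounds are allowed, and finitely many rounds do not always suffice. The same pattern holds at every strongly compact cardinal. Without measurable cardinals, even a countable category can defeat every bound. The nucleus construction stabilizes after one step, but joining its two sides into a single category can require infinitely many.

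**What remains.** Theorem 6.3 gives the exact set-theoretic strength of the problem for locally presentable completions. For arbitrary completions of bounded depth, Corollary 6.2 places the strength between a proper class of measurable cardinals and a proper class of strongly compact ones. We have not determined it exactly. The tree argument stops at a measurable cardinal because nonprincipal ultrafilters on $W$ then become additional points of $s$.

## Appendix A. Equivariant maps as ultrafilters

Let $I$ and $M$ be as in Sec. 4. For a subset $S$ of any set, let $\chi_S$ be the $I$-valued function equal to $\mathsf E$ on $S$ and to $0$ elsewhere.

**Lemma A.1** (after [GH, Le]). *Let $\varphi\colon I^W\to I$ be $M$-equivariant. Then $\mathcal U=\{S\subseteq W:\varphi(\chi_S)=\mathsf E\}$ is an ultrafilter, which is $|I|^+$-complete if $I$ is infinite. If $\mathcal U$ is principal at $w$, then $\varphi$ is evaluation at $w$.*

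*Proof.* For finite $T\subseteq I$, the map $\chi_T$ belongs to $M$, and $\chi_T\circ f=\chi_{f^{-1}T}$. Therefore
$$f^{-1}T\in\mathcal U\iff\varphi(f)\in T.$$
Taking $T=\emptyset$ gives $\emptyset\notin\mathcal U$. Taking $T=\{\varphi(f)\}$ shows that the fibre of $f$ over $\varphi(f)$ belongs to $\mathcal U$. In particular, $\varphi(f)$ is a value of $f$.

Any two subsets of $W$ are preimages under a single function with at most four values. So membership in $\mathcal U$ respects complements and intersections, and $\mathcal U$ is an ultrafilter. Every partition of $W$ indexed by $I$ has a part in $\mathcal U$, which gives completeness. If $\mathcal U$ is principal at $w$, then $w$ lies in the fibre over $\varphi(f)$, so $\varphi(f)=f(w)$. ∎

**Fact A.2** ([Ka, §2]). *Let $I$ be infinite. If a set $W$ carries a nonprincipal $|I|^+$-complete ultrafilter, then there is a measurable cardinal $\kappa$ with $|I|<\kappa\le|W|$. Measurable cardinals are inaccessible.*
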